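\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb C}\newcommand\F{\mathbb F}\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}\newcommand\Z{\mathbb Z}\renewcommand\P{\mathbb P}
\newcommand\V{\mathcal V}\newcommand\h{\mathfrak h}
\renewcommand\Im{\operatorname{Im}}\renewcommand\Re{\operatorname{Re}}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}\newtheorem*{rmks}{Remarks}
\renewcommand\labelenumi{(\alph{enumi})}

\title{Torelli theorems for the example of\\ Aspinwall, Morrison, and Szendr\H oi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Addington and Tighe showed that for very general $t$, the Calabi--Yau 3-folds $Y_t,Y_{\xi t},\dots,Y_{\xi^4t}$ of Aspinwall and Morrison have distinct integral Hodge structures. We show that the polarized integral Hodge structure separates all members of the family, apart from finitely many pairs, and that it separates these five whenever $0<|t|\le1/2$ or $|t|\ge2.1$. We deduce that no two distinct members are derived equivalent or birational. This is Szendr\H oi's conjecture with no genericity assumption.
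\end{abstract}

\section*{Introduction}

Birational Calabi--Yau 3-folds are derived equivalent \cite{br}, and derived equivalent ones have isomorphic polarized Hodge structures on the torsion-free quotient $H^3(-,\Z)_{\rm tf}$ \cite[footnote 8]{adm}, \cite[Prop.~2.1]{or}. A Torelli theorem for a family reverses these implications.

Let $\xi=e^{2\pi i/5}$ and $B=\{t\in\C:t^5\ne1\}$. Aspinwall and Morrison \cite{am} constructed Calabi--Yau 3-folds $Y_t$, $t\in B$, by resolving a quotient of the Dwork pencil. Szendr\H oi \cite{sz} proved that $Y_t,Y_{\xi t},\dots,Y_{\xi^4t}$ share their rational Hodge structure, and conjectured that for general $t$ they are not birational. Addington and Tighe \cite{at} proved that for very general $t$ their integral Hodge structures differ. That theorem discards an unspecified countable set, so it is not known to apply to any algebraic $t$, and it compares $Y_t$ with only four other members of the family. Writing $L_t=H^3(Y_t,\Z)_{\rm tf}$, we will prove:

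\begin{main}\
\begin{enumerate}
\item There are only finitely many pairs $s\ne t$ in $B$ such that $L_s\cong L_t$ as polarized Hodge structures.
\item If $0<|t|\le1/2$ or $|t|\ge2.1$, then $L_t,L_{\xi t},\dots,L_{\xi^4t}$ are pairwise non-isomorphic as polarized Hodge structures.
\item Unless the Hodge endomorphism algebra of $L_t\otimes\Q$ contains a real quadratic field, every Hodge isomorphism $L_s\to L_t$ preserves the polarization. For $t$ outside a countable set, an unpolarized Hodge isomorphism $L_s\cong L_t$ forces $s=t$.
\item For all $s\ne t$ in $B$, the 3-folds $Y_s$ and $Y_t$ are neither derived equivalent nor birational.
\end{enumerate}
\end{main}

Part (c) contains the main theorem of \cite{at}, and (d) has no exceptions. On the Hodge-theoretic side we fall short of the best statement one could hope for, which is (a) with no exceptional pairs. Even for pairs $(t,\xi^jt)$, we have not excluded finitely many $t$ in the annulus $1/2<|t|<2.1$. Nor do we settle the unpolarized question at points with real multiplication. We know of no actual exception.

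Filip \cite{fi} proved that the period map is injective modulo the monodromy group. That group is much smaller than $\mathrm{Sp}_4(\Z)$, and Addington and Tighe left open whether a stronger Torelli theorem holds. Part (a) gives one off a finite set. Its proof takes place at the maximally unipotent point, an idea due to Usui \cite{us} and developed in \cite{hk}. The passage from (a) to (d) through Morimura's deformation theorem \cite{mo} is Ouchi's argument for quintics \cite{ou}; see also \cite{lz}.

\begin{rmks}\
\begin{enumerate}
\item Addington and Tighe asked whether $Y_t$ and $Y_{\xi t}$ have isomorphic rational Chow motives. They do, for every $t$ (Proposition \ref{motives}).
\item The proof of part (a) also applies to the universal covers $Z_t$, where it leaves finitely many pairs with $s^5\ne t^5$.
\end{enumerate}
\end{rmks}

The proof starts from an exact description of $L_t$: it is cut out of $H^3(Z_t,\Z)_{\rm tf}$ by an eigenspace of complex conjugation mod 5. We obtain this in \S\ref{lattices} from the spectral sequence used in \cite{at}. For (b), a polarized isomorphism preserves the Hodge norm, so it must match up short vectors, and the few possible matchings are incompatible with the periods (\S\ref{large}, \S\ref{small}). The other parts are proved in \S\ref{finite} and \S\ref{end}.

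\section{Integral cohomology and periods}

\subsection{Description of the family}

Let $Q_t=\{\sum z_i^5=5t\prod z_i\}\subset\P^4$, with $i\in\F_5$. Let $A\cong(\Z/5)^3$ be the group of automorphisms $z_i\mapsto\xi^{a_i}z_i$ with $\sum a_i=0$. Let $H\subset A$ be the subgroup where $a_i$ is a polynomial of degree $\le2$ in $i$. It is generated by $g_1$ and $g_2$, given by $a_i=i$ and $a_i=i(i+1)/2$. Let $K$ be generated by the cyclic shift $g_3$, and let $G=H\rtimes K$. Then $Z_t$ and $Y_t=Z_t/K$ are crepant resolutions of $Q_t/H$ and $Q_t/G$. Multiplying $z_0$ by $\xi^{-1}$ gives an isomorphism $g\colon Q_t\to Q_{\xi t}$, which induces $Z_t\cong Z_{\xi t}$.

We take the following from \cite{sz} and \cite[\S2.3]{at}. The space $V=H^3(Q_t,\Q)^H$ has Hodge numbers $1,1,1,1$, and $A$ and $K$ act trivially on it. The group $G$ acts freely on the complement $Q_t^\circ$ of 50 points, and restriction identifies $H^3(Z_t,\Z)$ and $H^3(Y_t,\Z)$ with $H^3(Q_t^\circ/H,\Z)$ and $H^3(Q_t^\circ/G,\Z)$.

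Thus pullback embeds $H^3(Z_t,\Z)_{\rm tf}$ and $L_t$ as lattices $\Lambda\supset\Lambda_0$ in $V$, and the transfer for $K$ gives $5\Lambda\subset\Lambda_0$. Let $\langle\,,\rangle$ be $\pm1/125$ times the intersection form of $Q_t$. It is unimodular on $\Lambda_0$, and $5\langle\,,\rangle$ is unimodular on $\Lambda$. Using $g^*$, we view all five of the $L_{\xi^jt}$ as lattices in the single Hodge structure $V$. The map $g^*$ also descends $V$ and $\Lambda$ to local systems on the $t^5$-line minus $\{0,1\}$.

\subsection{Periods}

The 125 nodes of $Q_1$ form a free $A$-orbit. Let $S\in H^3(Q_t,\Z)$ be the class of the sphere vanishing at $(1:\dots:1)$, and let $\delta\in\Lambda$ be the sum of its $H$-translates. For $x\in V$, let $\Pi(x)$ be the pairing of $x$ with the residue of $t\,\Omega_{\P^4}/(\sum z_i^5-5t\prod z_i)$. We write $[h^3]$ for the coefficient of $h^3$. The following is the computation of Candelas, de la Ossa, Green, and Parkes \cite{cogp}, in the form given to it by Hosono \cite{ho}.

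\begin{thm}\label{periods}\
\begin{enumerate}
\item For $t>1$ there is an identification $V=\Q[h]/h^4$, with $\delta=1$, under which $\langle\,,\rangle$ is a multiple of
\[ \chi(x,y)=5\,[h^3]\,x(-h)\,y(h)\,(1+\tfrac56h^2). \]
Up to the orientation of the loops, the monodromies about $t^5=\infty$, $1$, and $0$ are $e^h$, $T(x)=x-\chi(1,x)$, and $\gamma=Te^h$. The last has eigenvalues $\xi,\dots,\xi^4$. Up to a constant,
\[ \Pi(x)=[h^3]\,x\,(1+\tfrac56h^2)\sum_{n\ge0}\frac{\Gamma(1+5n+5\epsilon)}{\Gamma(1+n+\epsilon)^5}(5t)^{-5(n+\epsilon)},\qquad\epsilon=\frac h{2\pi i}. \]
\item For $|t|<1$, up to a constant, $\Pi(\delta)=\sum_{k\ge1}c_kt^k$, where
\[ c_k=(-5)^k\big/\,\Gamma(k)\,\Gamma(1-k/5)^5. \]
\end{enumerate}
\end{thm}

We only use $\Pi$ up to scale, and rescale it freely. The period map is an immersion on $B$: at $0$ because $c_1c_2\ne0$, and elsewhere because the Picard--Fuchs equation is nonsingular. Since $h^{2,1}=1$, the family is a Kuranishi family at each of its points.

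\subsection{Analysis of $H^3(-,\Z)$}\label{lattices}

Let $\varphi=(1+\sqrt5)/2$. For $x\in\Q(\xi)$, let $x_k$ be its image under $\xi\mapsto\xi^k$.

\begin{prop}\label{lat}\
\begin{enumerate}
\item For $|t|>1$ we have $\langle\,,\rangle=\pm\chi/25$, $\Lambda=\Z[e^h]$, and
\[ \Lambda_0=\Z+\Z h^2+5\Lambda. \]
The five lattices are $\Lambda_j=e^{jh}\Lambda_0$, $j\in\Z/5$.
\item For $|t|<1$ we can identify $\Lambda$ with $\Z[\xi]$ so that $\Pi(x)=\sum c_kx_kt^k$, the five lattices are $\Lambda_j=\xi^j\Z[\varphi]+5\Z[\xi]$, and
\[ \pm\langle x,y\rangle=\kappa_1\Im(\bar x_1y_1)-\kappa_2\Im(\bar x_2y_2),\qquad\kappa_k=\tfrac2{125}\big(2\sin\tfrac{k\pi}5\big)^5. \]
\end{enumerate}
\end{prop}

\begin{proof}
(a) The $A$-translates of $S$ sum to $5\delta$, so the Picard--Lefschetz formula reads $T(x)=x\pm25\langle x,\delta\rangle\delta$. Hence $\langle\,,\rangle=\pm\chi/25$. The lattice $\Lambda$ contains $\delta$ and is stable under $e^h$, so it contains $\Z[e^h]$. In the basis $(e^h-1)^n$, the matrix of $\chi/5$ is anti-triangular with $\pm1$ on the anti-diagonal. So $\Lambda=\Z[e^h]$. (This lattice appears in \cite{dm}.)

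To find $\Lambda_0$, take $t$ real and slightly larger than 1. Let $c$ be complex conjugation, and let $\sigma$ be the permutation $z_i\mapsto z_{2i}$. Both preserve $Q_t^\circ$ and normalize $G$, and they generate an Abelian group of order 8. As $\sigma$ is odd, it acts by $-1$ on the holomorphic 3-form, hence on $V$. The class $S$ is represented by a sphere in $Q_t(\R)$, and $c$ reverses the orientation of $Q_t$, so $c^*\delta=-\delta$. Also $c^*$ inverts the monodromy at infinity. Therefore $c^*x(h)=-x(-h)$.

In the Cartan--Leray spectral sequence for $Q_t^\circ\to Q_t^\circ/G$, the row $q=1$ vanishes. So $H^3(Q_t,\Z)^G/\Lambda_0$ is filtered by subquotients of
\[ H^2(G,\Z)\otimes H^2(Q_t,\Z)\qquad\text{and}\qquad H^4(G,\Z), \]
compatibly with $c$ and $\sigma$. We claim that $c$ acts by $+1$ on every composition factor of these groups on which $\sigma$ acts by $-1$.

The center of $G$ is $\langle g_1\rangle$, with quotient $\langle g_2\rangle\times\langle g_3\rangle$. Let $\eta_1,\eta_2,\eta_3$ be the characters dual to $g_1,g_2,g_3$. Then $c$ acts on them by $-1,-1,+1$, and $\sigma$ by $k,k^2,k^{-1}$ for a generator $k$ of $\F_5^\times$.
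\begin{itemize}
\item The group $H^2(G,\Z)$ is spanned by $\eta_2$ and $\eta_3$, and $\sigma=-1$ only on $\eta_2$. On $H^2(Q_t,\Z)$ we have $\sigma=1$ and $c=-1$. So $c=+1$ on the relevant factor.
\item By the Hochschild--Serre spectral sequence for the center, the factors of $H^4(G,\Z)$ transform like some of the $\eta_i\eta_j$ or like $\eta_1\eta_2\eta_3$. Those with $\sigma=-1$ are $\eta_1^2$, $\eta_3^2$, and $\eta_1\eta_2\eta_3$, and each has $c=+1$.
\end{itemize}
This proves the claim. So $c$ acts trivially on $\Lambda/\Lambda_0$, and $\Lambda_0/5\Lambda$ contains the $(-1)$-eigenspace $\langle1,h^2\rangle$ of $\Lambda/5\Lambda=\F_5[h]/h^4$. Comparing discriminants shows that $\Lambda_0$ has index 25 in $\Lambda$, so equality holds. The other four lattices are the translates of $\Lambda_0$ under the monodromy about $t^5=\infty$. \medskip

(b) Since $Tx-x\in5\Z\delta$ for $x\in\Lambda$, the subgroup $\Z[\gamma]\delta$ is stable under $T$, hence under $e^h$, so it equals $\Lambda$. Send $\delta$ to $1$ and $\gamma^{\pm1}$ to $\xi$, with the sign for which the period of $\xi^j$ at $t$ is that of $\delta$ at $\xi^jt$. Because $\gamma\equiv e^h$ mod 5 and $h^2=e^h+e^{-h}-2$, we get $\Lambda_0=\Z[\xi+\xi^{-1}]+5\Z[\xi]$. Finally $\chi(\delta,\gamma\delta)=5$ and $\chi(\delta,\gamma^2\delta)=-10$. These values determine the $\gamma$-invariant form, and they agree with the stated formula.
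\end{proof}

\subsection{Hodge norms}

On complex-valued linear forms on $V_\R$, define a Hermitian form by $[\lambda,\lambda]=\sum\Im\big(\overline{\lambda(e_i)}\lambda(f_i)\big)$, where $e_i,f_i$ is a symplectic basis. Fix the sign of $\langle\,,\rangle$ so that $[\Pi,\Pi]>0$. Let $\Pi^\sharp$ be a nonzero combination of $\Pi$ and $d\Pi/dt$ orthogonal to $\Pi$; it corresponds to $H^{2,1}$. Put $z=\Pi/\sqrt{[\Pi,\Pi]}$ and $z'=\Pi^\sharp/\sqrt{-[\Pi^\sharp,\Pi^\sharp]}$. The Hodge--Riemann relations say that $(z,z')\colon V_\R\to\C^2$ is an isomorphism and
\begin{equation}\label{form}
\langle x,y\rangle=\Im\big(\overline{z(x)}z(y)\big)-\Im\big(\overline{z'(x)}z'(y)\big).
\end{equation}
The Hodge norm $\|x\|^2=|z(x)|^2+|z'(x)|^2$ satisfies $|\langle x,y\rangle|\le\|x\|\|y\|$.

A polarized isomorphism between two of the $L_{\xi^jt}$ is a map $u\colon V\to V$ with $u\Lambda_j=\Lambda_k$ and
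\begin{equation}\label{u}
\Pi\circ u=\alpha\Pi,\qquad\Pi^\sharp\circ u=\beta\Pi^\sharp,\qquad|\alpha|=|\beta|=1.
\end{equation}
In particular $u$ preserves the Hodge norm.

\begin{lem}\label{short}
Let $P\subset V$ be an isotropic plane, and suppose that the Gram determinant $\Delta$ of the Hodge norm on $P\cap\Lambda_j$ is less than $1$. Then every shortest nonzero vector of $\Lambda_j$ lies in $P$.
\end{lem}
\begin{proof}
If $x\in\Lambda_j\setminus P$, then $\langle x,-\rangle$ is a nonzero integral linear form on $P\cap\Lambda_j$. So it equals $\det(y,-)$ for some nonzero $y\in P\cap\Lambda_j$. Its operator norm is $\|y\|/\sqrt\Delta$, and is at most $\|x\|$. Thus $\|x\|>\|y\|$.
\end{proof}

\section{The Torelli theorems}

\subsection{Large values of $t$}\label{large}

Let $|t|\ge2.1$, so that $w=t^{-5}$ satisfies $|w|\le0.0245$. Put $\kappa=5\zeta(3)/\pi^3=0.1938\ldots$, and scale the forms so that $\Pi(h^3)=\Pi^\sharp(h^3)=1$. Write
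\[ \Pi(h^2)=\tau=X+iJ,\qquad\Pi^\sharp(h^2)=\tau^\sharp=X^\sharp+iJ^\sharp,\qquad[\Pi,\Pi]=5\V. \]

\begin{lem}\label{est}
There are holomorphic functions $f_n(w)$, with $|f_n|\le|w|/4\pi^n$, such that $\tau=\frac{5i}{2\pi}\log5t+f_1$ and
\begin{equation}\label{Pi}
\Pi(x)=[h^3]\,x\exp\big(\tau h+(\tfrac5{12}+f_2)h^2+(f_3-i\kappa)h^3\big).
\end{equation}
Moreover $J\ge1.869$, $J|w|\le0.046$, $J^2|w|\le0.087$, and
\[ |\V-\tfrac23J^3-\kappa|\le0.003,\qquad|X^\sharp-X|\le0.005,\qquad0.3\le J^\sharp/J\le0.34. \]
\end{lem}

\begin{proof}
The series in Theorem \ref{periods}(a) is the product of $(5t)^{-5\epsilon}$, of
\[ \Gamma(1+5\epsilon)/\Gamma(1+\epsilon)^5=\exp(-\tfrac5{12}h^2-i\kappa h^3+\cdots), \]
and of $1+R$, where
\[ R=\sum_{n\ge1}w^n\prod_{m=0}^{n-1}\prod_{l=1}^4\frac{\epsilon+m+l/5}{\epsilon+m+1}. \]
For $|\epsilon|\le1/2$, every fraction has absolute value at most 1, and the four with $m=0$ are bounded by $\frac35,\frac35,\frac{11}{15},\frac{13}{15}$. So the coefficients of $R$ are at most $0.23$, and both $\log(1+R)$ and $w\partial_w\log(1+R)$ are bounded by $|w|/4$. Let $f_n$ be the coefficient of $h^n$ in $\log(1+R)$. Cauchy's estimate on $|h|=\pi$ bounds $f_n$ and $w\partial_wf_n$ by $|w|/4\pi^n$. This gives \eqref{Pi} and the three bounds involving $J$.

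Next, $|w\partial_w\tau|\ge0.157$, so $|df_2/d\tau|\le0.162|w|$ and $|df_3/d\tau|\le0.052|w|$. From \eqref{Pi} we compute
\[ \V=\tfrac23J^3+\kappa-2J\Re f_2-\Im f_3. \]
This gives the bound on $\V$, and also $|\partial_\tau\V+iJ^2|\le0.009$. Since $\Pi^\sharp$ is proportional to $\partial_\tau\Pi-(\partial_\tau\V/\V)\Pi$, we have $\tau^\sharp=\tau-\V/\partial_\tau\V$. This lies within $0.005$ of $X+i(J/3-\kappa/J^2)$, and the last two bounds follow.
\end{proof}

\begin{prop}\label{outer}
For $|t|\ge2.1$, no map $u$ as in \eqref{u} takes $\Lambda_j$ to $\Lambda_k$ with $j\ne k$.
\end{prop}

\begin{proof}
Suppose that $u$ does. At least one of $X+j$ and $X+k$ lies in $[-2,2]$ mod 5. After inverting $u$ if necessary, rotating $t$ by a power of $\xi$, and choosing the branch of $\log t$, we may assume that $j=0$ and $|X|\le2$.

\medskip\emph{Shortest vectors.} The plane $P=\Q h^2+\Q h^3$ is isotropic, and $P\cap\Lambda_k$ has basis $h^2+kh^3$, $5h^3$. By \eqref{form}, isotropy means that $J|z(h^3)|^2=J^\sharp|z'(h^3)|^2$. Therefore
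\begin{equation}\label{normP}
\|dh^2+nh^3\|^2=\frac1{5\V}\Big(|d\tau+n|^2+\frac J{J^\sharp}|d\tau^\sharp+n|^2\Big).
\end{equation}
For each of the five lattices, the Gram determinant on $P$ is
\[ \frac{J^2}{\V^2}\Big(2+\frac J{J^\sharp}+\frac{J^\sharp}J+\frac{(X-X^\sharp)^2}{JJ^\sharp}\Big)\le0.412^2\cdot5.64<1. \]
By Lemma \ref{short}, all shortest vectors lie in $P$.

Completing the square shows that \eqref{normP} is proportional to $(dX_*+n)^2+d^2\rho$, where $|X_*|\le2.005$ and $\rho\ge JJ^\sharp\ge1.04$. For $n\in5\Z$ and $|d|\ge2$ this exceeds $X_*^2+\rho$; the closest case is $(5-4.01)^2+3\cdot1.04>2.005^2$. So either $x=h^2$ or $x=5h^3$ is a shortest vector of $\Lambda_0$. Then $ux=dh^2+nh^3$ for some integers with $n\equiv kd$ mod 5.

The function $|\Pi|^2-|\Pi^\sharp|^2$ is preserved by $u$. On $dh^2+nh^3$ it vanishes if $d=0$. By Lemma \ref{est}, it is positive if $d\ne0$ and $|dX+n|\le5$.

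If $x=5h^3$, then $|d\tau+n|=5$, so $d=0$ and $ux=\pm x$. Then $\alpha=\beta=\pm1$, so $u=\pm1$, which is absurd. Hence $x=h^2$ and $d\ne0$. Since $|d|J\le|\tau|<2J$, after changing the sign of $u$ we have
\[ u(h^2)=h^2+nh^3=e^{nh}h^2,\qquad\Lambda_k=e^{nh}\Lambda_0,\qquad n\ne0. \]
Now $|\tau+n|=|\tau|$ and $|\tau^\sharp+n|=|\tau^\sharp|$ give $X=X^\sharp=-n/2$. Thus $|X|\ge1/2$, $\alpha=-\bar\tau/\tau$, and $\beta=-\bar\tau^\sharp/\tau^\sharp$.

\medskip\emph{An integer between $0$ and $1$.} The vector $5h^3$ lies in all five lattices, so $m=\langle5h^3,u(5h^3)\rangle$ is an integer. By \eqref{form} and \eqref{normP},
\[ |m|=\frac5\V\Big|\Im\alpha-\frac J{J^\sharp}\Im\beta\Big|=\frac{10|X|J}\V\cdot\frac{J^2-J^{\sharp2}}{|\tau|^2|\tau^\sharp|^2}\ne0. \]
The vectors of $\Lambda_k$ orthogonal to $u(h^2)$ have basis $e^{nh}$, $u(h^2)$, $5h^3$, and $\langle5h^3,e^{nh}\rangle=\pm1$. So for some integers $n_1,n_2$,
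\[ u(5h^3)=\pm m\,e^{nh}+n_1u(h^2)+5n_2h^3. \]
Apply the linear form $\Im\big(\overline{\Pi(uh^2)}\,\Pi(-)\big)$. By \eqref{u} the left side gives $-5J$. The right side gives $\pm mI-5Jn_2$, where $I=\Im\big(\overline{(\tau+n)}\,\Pi(e^{nh})\big)$. Hence $mI/5J$ is an integer.

By \eqref{Pi}, $I$ differs from $-X(J|\tau|^2/3-\kappa)$ by at most $|\tau|^2|f_2|+|\tau||f_3|<0.01$. Since $\kappa|X|>0.09$, we get $0<|I|<|X|J|\tau|^2/3$. Therefore
\[ 0<\frac{|mI|}{5J}<\frac{2J(J^2-J^{\sharp2})}{3\V}\cdot\frac{X^2}{|\tau^\sharp|^2}<\frac{2J^3}{3\V}<1, \]
a contradiction.
\end{proof}

\subsection{Small values of $t$}\label{small}

Let $|t|\le1/2$, and use Proposition \ref{lat}(b). For $a\in\Z[\varphi]$ the conjugates $a_1,a_2$ are real, and we write
\[ \Pi(\xi^ja)=p_ja_1+q_ja_2,\qquad\Pi^\sharp(\xi^ja)=p_j^\sharp a_1+q_j^\sharp a_2. \]

\begin{lem}\label{est2}
We can scale the forms so that $[\Pi,\Pi]\ge26.49$, $-[\Pi^\sharp,\Pi^\sharp]\ge2.2$, and for all $j$,
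\[ 0.997\le|p_j|\le1.003,\quad|q_j|\le0.857,\quad|p_j^\sharp|\le0.087,\quad0.636\le|q_j^\sharp|\le1.415. \]
If $t\ne0$, the five ratios $q_j/p_j$ are distinct.
\end{lem}

\begin{proof}
Represent the form $y_1x_1+y_2x_2+y_3\bar x_2+y_4\bar x_1$ by $(y_1,\dots,y_4)$. Its Hermitian square is
\[ (|y_1|^2-|y_4|^2)/\kappa_1-(|y_2|^2-|y_3|^2)/\kappa_2, \]
where $1/\kappa_1=27.837\ldots$ and $1/\kappa_2=2.5101\ldots$.

We have $c_{k+5}/c_k=k^4/(k+1)(k+2)(k+3)(k+4)$. So $\Pi=(1,y_2,y_3,y_4)$ with $y_k=(c_k/c_1)t^{k-1}F_k/F_1$. Here $F_k$ is a series in $t^5$ with positive decreasing coefficients, beginning $1+b_kt^5$, and
\[ (b_1,\dots,b_4)=(\tfrac1{120},\tfrac2{45},\tfrac{27}{280},\tfrac{16}{105}),\qquad(c_2,c_3,c_4)/c_1\approx(-1.4602,\ 0.4979,\ -0.02185). \]
Thus $|F_k-1|\le b_k/31$ and $|tF_k'|\le b_k/6$. It follows that
\[ |y_2|\le0.732,\qquad|y_3|\le0.125,\qquad|y_4|\le0.003,\qquad|y_3|\le0.172|y_2|. \]
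It also follows that $d\Pi/dt$ is proportional to $D=(0,1,s_3,s_4)$, with $|s_3|\le0.35$ and $|s_4|\le0.012$.

The bounds on $[\Pi,\Pi]$, $p_j$, and $q_j$ are now immediate. Also $q_j/p_j=\xi^jy_2(1+\epsilon_j)$ with $|\epsilon_j|<0.18$, so these ratios have distinct arguments if $t\ne0$.

Take $\Pi^\sharp=D-\theta\Pi$ with $\theta=[D,\Pi]/[\Pi,\Pi]$. Then $-[\Pi^\sharp,\Pi^\sharp]\ge-[D,D]\ge2.2$. The number $\theta$ is within $0.0042$ of $-\bar y_2/\kappa_2[\Pi,\Pi]$, so $|\theta|\le0.074$ and $0.996\le|1-\theta y_2|\le1.055$. The third and fourth entries of $\Pi^\sharp$ are bounded by $0.36$ and $0.013$. This gives the bounds on $p_j^\sharp$ and $q_j^\sharp$.
\end{proof}

\begin{prop}\label{inner}
For $0<|t|\le1/2$, no map $u$ as in \eqref{u} takes $\Lambda_j$ to $\Lambda_k$ with $j\ne k$.
\end{prop}

\begin{proof}
Suppose that $u$ does. For $a=\varphi$ and $a=\varphi^2$, Lemma \ref{est2} gives
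\[ |\Pi(\xi^ja)|\le2.96,\qquad|\Pi^\sharp(\xi^ja)|\le1.02,\qquad\|\xi^ja\|^2\le\frac{2.96^2}{26.49}+\frac{1.02^2}{2.2}<1, \]
and likewise with $k$ in place of $j$. So the integers $\langle u(\xi^ja),\xi^ka'\rangle$ vanish for $a,a'\in\{\varphi,\varphi^2\}$. The sublattice $\xi^k\Z[\varphi]$ is primitive and isotropic, so it is its own orthogonal complement. By symmetry in $j$ and $k$, we get $u(\xi^ja)=\xi^kM(a)$ for an automorphism $M$ of the group $\Z[\varphi]$.

Each of $a=M(\varphi)$ and $a=M(\varphi^2)$ is primitive and satisfies
\[ 0.997|a_1|-0.857|a_2|\le2.96,\qquad0.636|a_2|-0.087|a_1|\le1.02. \]
These force $|a_1|<5$ and $|a_2|<2.3$. Up to sign, the primitive solutions are $1,\varphi^{-1},\varphi,\varphi^2,\varphi+2$. For every $l$, we have $|\Pi(\xi^la)|<2.2$ for the first three, and $|\Pi(\xi^la)|>2.2$ for the last two. Since $M(\varphi)$ and $M(\varphi^2)$ form a basis, up to a common sign they are
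\[ (\pm\varphi,\varphi^2),\qquad(\pm1,\varphi^2),\qquad\text{or}\qquad(\pm1,\varphi+2). \]

For $a,a'\in\{1,\varphi,\varphi^2,\varphi+2\}$, consider the ratios
\[ \frac{\Pi(\xi^la)}{\Pi(\xi^la')}=\frac{a_1+ra_2}{a_1'+ra_2'},\qquad\frac{\Pi^\sharp(\xi^la)}{\Pi^\sharp(\xi^la')}=\frac{a_2+r^\sharp a_1}{a_2'+r^\sharp a_1'}. \]
Here $r=q_l/p_l$ and $r^\sharp=p_l^\sharp/q_l^\sharp$ satisfy $|r|\le0.86$ and $|r^\sharp|\le0.137<\varphi^{-4}$. As $r$ and $r^\sharp$ range over these discs, no numerator or denominator vanishes. So each ratio stays in a disc that is symmetric about $\R$ and misses $0$. The real parts therefore have the signs of $a_1/a_1'$ and $a_2/a_2'$.

These signs are $(+,-)$ for $(\varphi,\varphi^2)$, and $(+,+)$ for $(1,\varphi^2)$ and $(1,\varphi+2)$. Negating the first member of a pair reverses both signs. Since $u$ preserves both ratios, $M=\pm1$. Then $q_j/p_j=q_k/p_k$, contrary to Lemma \ref{est2}.
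\end{proof}

\subsection{Finiteness}\label{finite}

\begin{prop}\label{fin}
Only finitely many pairs $s\ne t$ admit a polarized Hodge isomorphism $u\colon L_s\to L_t$.
\end{prop}

\begin{proof}
Cattani, Deligne, and Kaplan \cite{cdk} proved that in a polarized integral variation of weight 0 over a smooth variety, the integral Hodge classes of bounded self-intersection form an algebraic variety, finite over the base. Apply this to $\operatorname{Hom}(L_s,L_t)$ over $B\times B$. Isometries have self-intersection 4, and being an isometry is a locally constant condition. So the triples $(s,t,u)$ form an algebraic variety finite over $B\times B$. It suffices to show that $s=t$ on every irreducible curve $C$ in it.

The function $t$ is not constant on $C$, for otherwise $s$ would be constant too, the period map being an immersion. So the normalization of $C$ has a puncture where $t\to\infty$. The local monodromy of $L_t$ there is a nonzero power of $e^{5h}$, and $u$ conjugates it to that of $L_s$. At finite points the local monodromy is trivial or a transvection, so $s\to\infty$ as well.

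Hence $u$ preserves $\ker h$ and $\ker h^2$. By Proposition \ref{lat}(a), this means that $u(5h^3)=\pm5h^3$ and $u(h^2)=\pm h^2+5nh^3$ with $n\in\Z$. Taking the ratio of periods gives $\tau(s)\equiv\pm\tau(t)$ mod 5, and the sign is $+$ because both lie in the upper half-plane. But by Lemma \ref{est},
\[ \exp(2\pi i\tau/5)=(5t)^{-1}\exp(2\pi if_1/5) \]
is a local coordinate at $t=\infty$. So $s=t$ near the puncture, and hence on all of $C$.
\end{proof}

\subsection{Chow motives}

This subsection is not needed for the main theorem. We use the fact that a finite quotient $W/\Gamma$ of a smooth projective variety has a rational Chow motive $\h(W)^\Gamma$, which depends only on the quotient variety \cite{bn}.

\begin{prop}\label{motives}
For all $t\in B$, we have $\h(Y_t)\cong\h(Y_{\xi t})$.
\end{prop}

\begin{proof}
The exceptional locus of $Y_t\to Q_t/G$ consists of two copies of a plane glued to a Hirzebruch surface along a line \cite[\S2.2]{at}. It is paved by affine spaces. So all terms of the abstract blow-up triangle are Chow motives, the triangle splits, and $\h(Y_t)$ is the sum of $\h(Q_t)^G$ and a Tate motive independent of $t$.

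The group $\hat G=A\rtimes K$ is normalized by $g$, and contains $G$ as a normal subgroup of index 5. So it suffices to show, with coefficients in $\Q(\xi)$, that the $\psi$-isotypic part $N$ of $\h(Q_t)$ vanishes for each nontrivial character $\psi$ of $\hat G/G$. It has no cohomology, since $A$ acts trivially on $V$ and on the even cohomology.

On $A$, the character $\psi$ is a power of $a\mapsto\xi^{\sum ia_i}$, whose stabilizer in $S_5$ is $K$. Thus $\psi$ induces an irreducible representation of $A\rtimes S_5$, with multiplicity space $N$. This representation has an $S_5$-invariant vector, so $N$ is a summand of $\h(Q_t)^{S_5}$. In elementary symmetric functions, the equation of $Q_t$ is $5(1-t)e_5$ plus a polynomial in $e_1,\dots,e_4$. So $Q_t/S_5\cong\P(1,2,3,4)$, whose motive is Tate. A summand of a Tate motive with no cohomology is zero.
\end{proof}

\subsection{End of the proof}\label{end}

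Part (a) of the main theorem is Proposition \ref{fin}, and part (b) is Propositions \ref{outer} and \ref{inner}. Let $\Sigma\subset B$ be the finite set of values occurring in the exceptional pairs of (a).

\medskip
For (c), let $u\colon L_s\to L_t$ be a Hodge isomorphism. Both lattices are unimodular, so its adjoint $u^\dagger$ is an isomorphism too. The Hodge automorphism $uu^\dagger$ of $L_t$ acts by some $\lambda>0$ on $H^{3,0}\oplus H^{0,3}$, and by some $\mu>0$ on $H^{2,1}\oplus H^{1,2}$. Its characteristic polynomial $(x-\lambda)^2(x-\mu)^2$ is integral with constant term 1. So either $\lambda=\mu=1$ and $u$ is an isometry, or $uu^\dagger$ generates a real quadratic field. By \cite[Prop.~2.7(b)]{at}, the Hodge endomorphism algebra is $\Q$ for all but countably many $t$. Discarding those values and $\Sigma$ gives the last assertion of (c).

\medskip
For (d), we use Morimura's theorem \cite[Thm.~1.1]{mo}, as stated in \cite{ou}. Let $X$ and $X'$ be derived equivalent smooth projective varieties of dimension $n\ge3$, with trivial canonical bundle and $H^i(\mathcal O)=0$ for $0<i<n$. Then they are the fibres over a point $0$ of two smooth projective families over a smooth variety $U$. Both families are versal at $0$, and their fibres over a general point of $U$ are derived equivalent.

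Apply this to a derived equivalent pair $Y_s$, $Y_t$. On a small ball around $0$, the two families are pulled back from ours by holomorphic maps $\phi_1,\phi_2$ to $B$, with $\phi_1(0)=s$ and $\phi_2(0)=t$. Versality makes $\phi_2$ non-constant. So for $b$ in a dense subset of the ball, $\phi_2(b)\notin\Sigma$, and $Y_{\phi_1(b)}$ and $Y_{\phi_2(b)}$ are derived equivalent. For such $b$, the polarized Hodge structures are isomorphic by \cite[Prop.~2.1]{or}, so $\phi_1(b)=\phi_2(b)$ by (a). By continuity, $s=t$. The birational statement follows from \cite{br}. \qed

\end{document}
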